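\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sn}[1]{\|#1\|_\star}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{The complexity of decisions in bit streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online $k$-mismatch problem a fixed binary pattern of length $n$ is compared, after every arriving bit, with the latest $n$ bits of a stream. We must say whether their Hamming distance is at most $k$. Earlier cell probe lower bounds for such problems measure the entropy of the outputs. They give nothing when each output is one bit and a cell holds $w\geq\lg n$ bits.

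We prove that the problem requires $\Omega(\lg n/(\sqrt w\,(\lg\lg n)^4))$ amortised time per bit, even for algorithms that may err on each output with probability $1/3$. Approximate matching on bit streams, unlike exact matching, therefore cannot be done in constant time per bit on a word-RAM with logarithmic word size. We also prove two bounds that are tight up to powers of $\lg\lg n$. If the pattern may contain wildcards and $2\leq k\leq2^{\sqrt w}$, the complexity is $\lg k\lg n/w$. For almost every set of distances, deciding whether the current distance belongs to the set has complexity $\lg^2n/w$. All the bounds are unconditional.
\end{abstract}

\section{Introduction}

Exact occurrences of a fixed pattern can be detected in a stream in constant time per symbol~\cite{Galil}. We ask whether the same is true of approximate occurrences, in the most basic setting: the inputs are bits, the measure is Hamming distance, and each output is yes or no. This is the decision form of the $k$-mismatch problem, which has been studied intensively for streams~\cite{PP,CKP}.

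Clifford, Jalsenius and Sach~\cite{CJS19} showed that reporting the distance takes $\Omega(\delta\lg n/w)$ time per symbol in the cell probe model, for $\delta$-bit symbols and $w$-bit cells. For bit streams and $w\geq\lg n$ this is trivial. To deal with small inputs they introduced the \emph{lop-sided information transfer} technique~\cite{CJS15}, in which $\ell$ outputs reveal about $\ell\lg\ell$ earlier input bits. It gave a bound of $\Omega(\lg^2n/(w\lg\lg n))$ for the $L_2$-rearrangement distance. It gave the same bound for convolution, subject to a conjecture on Toeplitz matrices.

That technique makes up for small inputs by exploiting large outputs. In a decision problem, $\ell$ outputs carry at most $\ell$ bits, so summing their entropy over all interval lengths yields at most $O(\lg n/w)$ probes per arrival. Some natural decisions really are cheap. For example, whether the distance \emph{equals} $k$ can be tested with bounded error in $O(\lg\lg n)$ time (Section~\ref{sec:upper}). We show that testing whether it is \emph{at most} $k$ is exponentially harder than this.

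\subsection*{Previous cell probe lower bounds}

The cell probe model~\cite{Yao} charges only for memory accesses, so its lower bounds apply to the word-RAM. The classical methods for dynamic problems are the chronogram~\cite{FS} and information transfer~\cite{PD}. Larsen~\cite{Larsen} combined the former with cell sampling~\cite{PTW} to obtain $\Omega((\lg n/\lg\lg n)^2)$ for queries with long answers. Weinstein and Yu~\cite{WY} gave an amortised version that treats whole intervals of operations together. For one-bit answers, Larsen, Weinstein and Yu~\cite{LWY} reached $\widetilde\Omega(\lg^{3/2}n)$. Ko recently reached $\Omega((\lg n/\lg\lg n)^2)$, also with amortisation and bounded error~\cite{Ko1,Ko2,Ko3}.

These problems have operations that name an arbitrary location. Spelling the operations out in binary gives lower bounds for bit streams when the problem is expressive enough to interpret them, as Ko does for worst-case regular expression matching~\cite{Ko2}. The same paper treats a dynamic Hamming threshold problem, in which the pattern is edited and a query may name any alignment. In our setting the pattern is fixed and each arrival asks about one predetermined alignment. For edit distance over a constant alphabet, a bound of about $\sqrt{\lg n}$ is known when cells hold a single bit~\cite{CJSedit}. For $w\geq\lg n$ we know of no published super-constant bound for online Hamming distance on bit streams, even when the whole distance has to be reported.

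\subsection{Our results}

Throughout, $n$ is a sufficiently large multiple of four and $\lg n\leq w\leq\lg^2n$. With larger cells all our problems take constant amortised time. An algorithm has \emph{bounded error} if, on every stream, each output is correct with probability at least $2/3$.

\paragraph{Lop-sided information transfer for one-bit outputs}
We describe the idea while ignoring powers of $\lg\lg n$. Once in every $\sqrt w$ arrivals, our stream selects one of $\sqrt w$ alignments at random. It steers the distance at that alignment to within $2^j$ of $k$, for a random $j\leq\sqrt w$. The pattern is built so that, for each of $\lg n$ ranges of ages, the bits of that age contribute $\sqrt w$ bits of entropy to every alignment. For each range, an algorithm can fetch the contributions to all the candidate alignments in advance, which fills a cell. Alternatively it can wait for the selection and fetch one contribution, which also costs a cell. We prove that it cannot do much better.

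The proof has three parts. First, we hide the information transfer inside a random sample of cells, so that it reveals little about the selections. Second, a direct sum argument shows that such a message can answer the comparisons only if it is long. Third, we construct the pattern and the stream. The difficulty here is that one bit changes a distance by at most one. Every bit must therefore help to steer a great many selected alignments at once. We achieve this with a number system based on Rudin--Shapiro polynomials.

\paragraph{Online $k$-mismatch}
Our main result concerns the question of whether pattern and stream agree in at least half of their positions.

\begin{thm}[\textbf{Online $k$-mismatch}]\label{thm:main}
There is a pattern $F\in\{0,1\}^n$ such that, for $k=n/2$, every bounded-error algorithm for the online $k$-mismatch problem has expected amortised time
\[
 \Omega\left(\frac{\lg n}{\sqrt w\,(\lg\lg n)^4}\right)
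\]
per bit on some stream of $2n$ bits.
\end{thm}

For $w=\Theta(\lg n)$ this is $\sqrt{\lg n}$ up to the $\lg\lg n$ factors. The best upper bound we know is $O(\lg^2n/w)$, and we do not close this gap. We do show in Section~\ref{sec:upper} that $O(1/\sqrt w)$ cells per arrival suffice to carry the required information across any single point in time. The square root is thus the limit of arguments that treat each pair of intervals separately. Smaller thresholds are covered in the worst case.

\begin{cor}\label{cor:k}
If $k\leq n/2$ and $w\leq\lg^2k$, there is a pattern $F\in\{0,1\}^n$ for which every bounded-error algorithm for online $k$-mismatch has expected time $\Omega(\lg k/(\sqrt w\,(\lg\lg k)^4))$ on some arrival.
\end{cor}

\paragraph{Online $k$-mismatch with wildcards}
A wildcard, written $\mathtt{?}$, is a pattern symbol that matches both bits~\cite{CEPR}. With wildcards we obtain nearly matching bounds for all $k\leq2^{\sqrt w}$. In this range, deciding is almost as hard as counting the mismatches up to $k$.

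\begin{thm}[\textbf{Wildcards}]\label{thm:wild}
For $2\leq k\leq n/2$ there is a pattern $F\in\{0,1,\mathtt{?}\}^n$ for which every bounded-error algorithm for online $k$-mismatch has expected amortised time
\[
 \Omega\left(\frac{\min\{\lg k,\sqrt w\}\cdot\lg n}{w\,(\lg\lg n)^4}\right)
\]
per bit on some stream of $2n$ bits. For every pattern, $O(1+\lg k\lg n/w)$ amortised time suffices deterministically.
\end{thm}

\paragraph{Other decisions about the distance}
For a typical yes/no question, one output bit costs almost as much as the whole distance.

\begin{thm}[\textbf{Almost all decisions}]\label{thm:generic}
There is a pattern $F\in\{0,1\}^n$ with the following property for all but a $1/n$ fraction of the sets $\cD\subseteq\{0,\dots,n\}$. Every bounded-error algorithm that reports whether the Hamming distance lies in $\cD$ has expected amortised time
\[
 \Omega\left(\frac{\lg^2n}{w\,(\lg\lg n)^3}\right)
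\]
per bit on some stream of $2n$ bits. For every $F$ and $\cD$, $O(\lg^2n/w)$ amortised time suffices.
\end{thm}

The number of ones in the window can be maintained in constant time. Theorem~\ref{thm:generic} therefore also applies to online convolution, where it is within a factor $(\lg\lg n)^2$ of the conditional bound of~\cite{CJS15}.

\section{Lop-sided information transfer for one-bit outputs}

We write $[n]=\{0,\dots,n-1\}$ and take logarithms to base two. Up to the end of Section~\ref{sec:steer} we work on the lower bound of Theorem~\ref{thm:wild}. For $k=n/2$ our pattern will have no wildcards, which gives Theorem~\ref{thm:main}.

\subsection{Notation for the online problems}

After each arrival, the \emph{distance} is the number of positions at which $F$ has a bit different from the corresponding one of the latest $n$ stream bits. The window initially holds zeros.

The memory consists of $w$-bit cells with $w$-bit addresses, and the algorithm retains nothing else between arrivals. The algorithm and its initial memory may depend arbitrarily on the problem, including $F$ and $k$. It is told the number of the current arrival and has free access to a read-only random tape. The time for an arrival is the number of cells probed, or one if no cell is probed.

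Put $\epsilon=10^{-5}$. By taking the majority of a constant number of independent copies, we may assume that each output is wrong with probability at most $\epsilon/10$. This multiplies the time by a constant and adds $O(1)$ bits to an address.

\subsection{Hard distributions}\label{sec:params}

We may assume that $\lg k\geq(\lg\lg n)^2$, since otherwise the claimed bound is at most one. Set
\[
 B=\left\lfloor\frac{\min\{\lg k,\sqrt w\}}{20}\right\rfloor,\quad
 C=2\left\lceil\frac wB\right\rceil,\quad
 \beta=2(B+1),\quad
 K=\left\lfloor\frac{\lg n}{2\lg\beta}\right\rfloor .
\]
Then $B$ tends to infinity with $n$, $B\leq C\leq\lg^2n$, $CB\geq w$ and $K=\Omega(\lg n/\lg\lg n)$.

The hard stream consists of $n$ fixed bits, then $N$ \emph{blocks} of equal length, and then fixed padding up to $2n$ bits. The number $N$ is a multiple of $\beta^K$. Each block has its own independent random \emph{data}. Each also has the same number of \emph{tests}, at least $B$ of them.

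A test owns $C$ arrivals of its block and has an independent random \emph{challenge} $(c,j,\eta)$. Here $c\in[C]$ and $j\in[B]$ are independent and uniform, and $\eta$ is a uniform integer in $[-2^j,2^j)$. The value $c$ selects one of the $C$ arrivals, which we call the \emph{tested arrival}. The \emph{intended answer} is $1$ if $\eta\geq0$ and $0$ otherwise. The bits of a block are determined by its challenges and by the data of that block and earlier blocks. Let $J$ be the total number of tests.

\subsection{Two intervals}

We measure time in blocks. A \emph{pair} $(\ell,t)$ consists of a length $\ell=\beta^i$, where $i\in[K]$, and a multiple $t\in[N]$ of $\ell$ with $(t/\ell)\bmod\beta\geq B+1$. Its \emph{first interval} is $[t-(B+1)\ell,\,t)$ and its \emph{second interval} is $[t,\,t+\ell)$. For a fixed $\ell$, the second intervals are disjoint and cover half of the blocks.

For a given pair, number the tests of the second interval $1,\dots,m$. Let $Q=(Q_1,\dots,Q_m)$ be their challenges, with $Q_u=(c_u,j_u,\eta_u)$, and let $A_u$ be the intended answers. Let $X$ be the data of the blocks in $[t-(B+1)\ell,\,t-\ell)$. Let $Z$ consist of all other data and all other challenges. Then $X$, $Q$ and $Z$ are independent. The stream before the first interval is determined by $Z$, and the first interval is determined by $(X,Z)$.

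\subsection{Information transfer}

Fix the random tape, so that the algorithm is deterministic. Let $T$ be the number of probes it makes during the $N$ blocks. For a pair, let $\cW$ be the set of cells probed in the first interval. The \emph{information transfer} $\cI$ is the set of cells of $\cW$ that are probed again in the second interval. The following accounting is that of the $\beta$-ary information transfer tree~\cite{PD}.

\begin{lem}\label{lem:count}
Summing over all pairs, $\sum|\cI|\leq T$ and $\sum|\cW|\leq K(B+1)T$.
\end{lem}
\begin{proof}
Charge each cell of $\cI$ to its first probe in the second interval, say in block $b$. The preceding probe of that cell is in a block $b'$ of the first interval. Both intervals lie inside one aligned run of $\beta\ell$ blocks. Hence $\ell$ is the largest power of $\beta$ with $\lfloor b'/\ell\rfloor\neq\lfloor b/\ell\rfloor$, and $t=\ell\lfloor b/\ell\rfloor$. So no probe is charged twice. For the second bound, a block lies in at most $B+1$ first intervals for each of the $K$ lengths.
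\end{proof}

\section{Proving the lower bound}

We state here what we need from the hard distribution. The construction is given in Sections~\ref{sec:hard} and~\ref{sec:steer}.

\begin{lem}\label{lem:hard}
There are a pattern $F$, free of wildcards when $k=n/2$, and a random stream of the form described above, with $J=\Omega(n/(C(\lg\lg n)^2))$, such that the following hold.
\begin{enumerate}
\item[(a)] For each test, the correct output at the tested arrival is the intended answer with probability at least $1-1/n$.
\item[(b)] For each pair there is a sequence $a=(a_1,\dots,a_m)$ of vectors in $\Z^C$, determined by $X$. Its entries have absolute value below $2^B$, and $H(a)\geq mCB/4$.
\item[(c)] The bits of the second interval are determined by $Z$ and $V=(V_1,\dots,V_m)$, where $V_u=(c_u,\,j_u,\,a_u[c_u]-\eta_u)$.
\end{enumerate}
\end{lem}

The reader can think of $a_u$ as the contribution of $X$ to the $C$ arrivals owned by test $u$. The stream supplies a noisy copy of one of these numbers. The algorithm must say on which side of the copy the true number lies.

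\subsection{Upper bound on the entropy}

Listing the cells of $\cI$ would let us simulate the second interval, but their addresses could reveal a lot about $Q$. We therefore mix them with a random sample of $\cW$. This is a form of cell sampling~\cite{PTW,Larsen}.

\begin{lem}\label{lem:message}
For every pair and $0<\rho<1$ there is a random variable $M$ such that $(M,V,Z)$ determines the outputs of the algorithm in the second interval, and
\[
 I(Q;M,X,Z)\leq\lg(1/\rho)\,\E|\cI|,\qquad
 H(M)\leq3w\,(\E|\cI|+\rho\,\E|\cW|)+1 .
\]
\end{lem}
\begin{proof}
Let $\cS$ contain each cell of $\cW$ independently with probability $\rho$. Let $M$ list, in order of address, the cells of $\cI\cup\cS$ with their contents at the end of the first interval. This list has a prefix-free encoding with at most $3w$ bits per cell and one further bit, which bounds $H(M)$.

From $Z$ we compute the memory as it was before the first interval. We overwrite the cells listed in $M$ and then run the second interval, whose bits are determined by $(V,Z)$. A cell that the true execution probes for the first time in that interval is either in $\cI$ or outside $\cW$. In both cases we hold its correct contents. By induction on the probes, our run is the true one.

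Fix $(X,Z)$. This fixes $\cW$ and the contents of its cells. If $Q$ is also fixed, then $\cI\cup\cS$ has the law of $\cS$ conditioned on containing $\cI$. Its relative entropy from the law of $\cS$ is $|\cI|\lg(1/\rho)$. Mutual information is at most the average relative entropy from any fixed law, so $I(Q;M\mid X,Z)\leq\lg(1/\rho)\E|\cI|$. Finally, $Q$ is independent of $(X,Z)$.
\end{proof}

\subsection{Lower bound on the entropy}

The next lemma isolates a single test. For each other test we reveal either $a_u$ or $V_u$. This way of breaking dependencies is familiar from direct product theorems, in particular Jain's for one-way communication~\cite{Jain}. The lemma uses only three facts about the tests: the $Q_u$ are independent, $V_u$ is a function of $(a_u,Q_u)$, and $A_u$ is a function of $(a_u,Q_u,Z)$.

Put $Y_u=(M,Z,a_{<u},V_{>u})$. Let $V_u^*$ and $A_u^*$ be obtained from $V_u$ and $A_u$ by replacing $Q_u$ with a fresh independent challenge. Let $p_u$ be the least probability of error in guessing $A_u^*$ from $(V_u^*,Y_u)$.

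\begin{lem}\label{lem:sum}
Suppose that $I(Q;M,a,Z)\leq\epsilon m$, and that $A_1,\dots,A_m$ can be guessed from $(M,V,Z)$ with at most $\epsilon m$ errors in expectation. Then
\[
 \frac1m\sum_up_u\leq\epsilon+2\sqrt\epsilon<0.0064
 \quad\text{and}\quad
 \sum_uH(a_u\mid Y_u)\geq H(a\mid Z)-H(M)-H(V).
\]
\end{lem}
\begin{proof}
Define $\Psi_0=0$ and
\[
 \Psi_u=I(Q_{\leq u};a_u,Y_u),\quad
 \delta_u=I(Q_u;a_u,Y_u),\quad
 \mu_u=I(Q_{<u};a_u,Q_u\mid V_u,Y_u).
\]
For $u>1$, the tuples $(V_u,Y_u)$ and $(a_{u-1},Y_{u-1})$ consist of the same variables. Since $Q_{<u}$ is independent of $Q_u$, the chain rule gives
\[
 \Psi_u=\delta_u+I(Q_{<u};a_u,Q_u,Y_u)
       =\delta_u+I(Q_{<u};V_u,Y_u)+\mu_u
       =\delta_u+\Psi_{u-1}+\mu_u .
\]
Hence $\sum_u(\delta_u+\mu_u)=\Psi_m=I(Q;M,a,Z)\leq\epsilon m$.

Let $\epsilon_u$ be the error probability of the given guess for $A_u$. Consider the following guesser, which sees only $(V_u,Y_u)$. It draws a substitute for $Q_{<u}$ from the conditional law of $Q_{<u}$ given $(V_u,Y_u)$. It computes $V_{<u}$ from this substitute and $a_{<u}$, and applies the given guess. On inputs of probability zero it answers arbitrarily.

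By Pinsker's inequality, the substitution changes the joint law of $(a_u,Q_u,Y_u,Q_{<u})$ by at most $\sqrt{\mu_u}$ in total variation. Replacing $Q_u$ by a fresh challenge changes the law of $(a_u,Y_u,Q_u)$ by at most $\sqrt{\delta_u}$. Therefore $p_u\leq\epsilon_u+\sqrt{\mu_u}+\sqrt{\delta_u}$. The first claim follows by concavity of the square root. For the second,
\[
 \sum_uH(a_u\mid Y_u)\geq\sum_uH(a_u\mid a_{<u},M,V,Z)=H(a\mid M,V,Z).\qedhere
\]
\end{proof}

A test is \emph{missed} if the output at its tested arrival is not the intended answer. For a pair, let $\err$ be the expected number of missed tests in the second interval. The next proof adapts the standard reason why one-way comparison is hard: the other party may hold an approximation of unknown precision~\cite{MNSW}.

\begin{lem}\label{lem:lower}
For every pair, and $M$ as in Lemma~\ref{lem:message},
\begin{equation}\label{eq:key}
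 \err+I(Q;M,X,Z)+\frac{H(M)}{CB}\geq\epsilon m .
\end{equation}
\end{lem}
\begin{proof}
Suppose not. Then Lemma~\ref{lem:sum} applies, because $a$ is a function of $X$. We have $H(V)\leq m(\lg C+\lg B+B+2)=o(mCB)$. Hence, by Lemma~\ref{lem:hard}(b),
\begin{equation}\label{eq:left}
 \sum_uH(a_u\mid Y_u)\geq\big(\tfrac14-\epsilon-o(1)\big)\,mCB .
\end{equation}

Fix $u$. Let $\xi_j$ be uniform on $2^j$ consecutive integers and independent of everything else. Put $g_c(j)=H(a_u[c]+\xi_j\mid Y_u)-j$. Condition on the components $c$ and $j$ of the fresh challenge. Its noise $\eta$ is uniform on $2^{j+1}$ consecutive integers, and the unbiased bit $A_u^*$ says which half contains $\eta$. So the conditional entropy of $A^*_u$ given $a_u[c]-\eta$ and $Y_u$ is
\[
 1+H(a_u[c]-\eta\mid A_u^*,Y_u)-H(a_u[c]-\eta\mid Y_u)=g_c(j)-g_c(j+1).
\]
The sum over $j\in[B]$ telescopes. We have $g_c(0)=H(a_u[c]\mid Y_u)$. Also $g_c(B)\leq2$, since $a_u[c]+\xi_B$ takes fewer than $3\cdot2^B$ values. Averaging over $c$ and $j$, and using subadditivity, gives
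\[
 H(A_u^*\mid V_u^*,Y_u)\geq\frac{H(a_u\mid Y_u)-2C}{CB}.
\]
By Fano's inequality the left side is at most the binary entropy of $p_u$, which is at most $2\sqrt{p_u}$. Its average over $u$ is thus at most $2\sqrt{0.0064}=0.16$. By~\eqref{eq:left}, the average of the right side is at least $\frac14-\epsilon-o(1)$. This is a contradiction.
\end{proof}

\subsection{A lower bound on the information transfer}\label{sec:final}

Take $\rho=1/(K(B+1))$. Since $m$ is large, Lemma~\ref{lem:message} and~\eqref{eq:key} give, for every pair,
\[
 \err+\lg(1/\rho)\,\E|\cI|+\frac{3w}{CB}\big(\E|\cI|+\rho\,\E|\cW|\big)\geq0.9\,\epsilon m .
\]
We sum over all pairs, apply Lemma~\ref{lem:count}, and then average over the random tape. The values of $m$ sum to $KJ/2$. Each test lies in at most $K$ second intervals. By Lemma~\ref{lem:hard}(a) it is missed with probability at most $\epsilon/10+1/n$. Therefore
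\begin{equation}\label{eq:total}
 \Big(\lg(1/\rho)+\frac{6w}{CB}\Big)\,\E T
 \;\geq\;0.45\,\epsilon KJ-\Big(\frac\epsilon{10}+\frac1n\Big)KJ
 \;\geq\;\frac{\epsilon KJ}4 .
\end{equation}
Now $\lg(1/\rho)=O(\lg\lg n)$ and $w\leq CB=O(w)$. Substituting the bounds on $K$ and $J$,
\[
 \E T=\Omega\left(\frac{n\lg n}{C\,(\lg\lg n)^4}\right)
     =\Omega\left(n\cdot\frac{B\lg n}{w\,(\lg\lg n)^4}\right).
\]
Some stream in the support costs at least this much in expectation. Dividing by $2n$ gives the lower bounds of Theorems~\ref{thm:main} and~\ref{thm:wild}.

\section{The hard distribution for $k$-mismatch}\label{sec:hard}

We identify finitely supported sequences with Laurent polynomials, so that convolution is multiplication. A polynomial is \emph{ternary} if its coefficients lie in $\{-1,0,1\}$.

\subsection{A number system of polynomials}

The Golay--Rudin--Shapiro recursion~\cite{Golay,Rudin} defines $2\times2$ matrices of polynomials by
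\[
 R_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
 R_{d+1}=R_d\Gamma_d,\qquad
 \Gamma_d=\begin{pmatrix}1&z^{2^d}\\1&-z^{2^d}\end{pmatrix}.
\]
We write $R_d^{ij}$ for the entries. A star denotes the adjoint operator on square-summable sequences. For these matrices it means transposing and replacing $z$ by $z^{-1}$.

Part (a) below is classical. Parts (b) and (c) use the $R_d$ as place values. Part (b) plays the role that the Toeplitz conjecture has in~\cite{CJS15}. It resembles the digit-by-digit decoding used there for $L_2$-rearrangement, and that used in coin weighing~\cite{Lind}.

\begin{lem}\label{lem:RS}
\begin{enumerate}
\item[(a)] The entries of $R_d$ are ternary with exponents in $[2^d]$, and $R_dR_d^*=R_d^*R_d=2^dI$.
\item[(b)] Let $x_0,\dots,x_{B-1}$ be $0/1$ sequences. The coefficients of $\sum_{d\in[B]}R_d\binom{x_d}0$ at the positions $[\Pi]$ determine every $x_d$ at the positions $[\Pi-2^B]$.
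\item[(c)] Let $G$ be an integer polynomial such that all coefficients of $R_h^{-1}\binom G0$ lie in $[-1,1]$. Then $\binom G0=\sum_{d=0}^hR_du_d$, where each $u_d$ is a pair of ternary polynomials supported at distance less than $2^h$ from the support of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A row $(f,g)$ of $R_d$ becomes the row $(f+g,\,z^{2^d}(f-g))$ of $R_{d+1}$. By induction, the two entries of each row are ternary with disjoint supports in $[2^d]$. The identities follow from $\Gamma_d\Gamma_d^*=\Gamma_d^*\Gamma_d=2I$.

(b) Put $y_B=0$ and $y_d=\binom{x_d}0+\Gamma_dy_{d+1}$, so that the given sum is $y_0$. If $y_{d+1}=\binom fg$, the two components of $y_d$ at position $p$ are
\[
 x_d[p]+f[p]+g[p-2^d]\qquad\text{and}\qquad f[p]-g[p-2^d].
\]
Their sum is $x_d[p]+2f[p]$. They therefore determine $x_d[p]$, $f[p]$ and $g[p-2^d]$. So $y_d$ on a range $[L]$ determines $x_d$ on $[L]$ and $y_{d+1}$ on $[L-2^d]$. Now induct on $d$.

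(c) Put $v_h=R_h^{-1}\binom G0=2^{-h}R_h^*\binom G0$. For $d=h,\dots,0$, obtain $u_d$ by rounding the coefficients of $v_d$ to nearest integers. If $d>0$, put $v_{d-1}=\Gamma_{d-1}(v_d-u_d)$. Each coefficient of $v_{d-1}$ is a sum of two numbers in $[-\frac12,\frac12]$, so all the $u_d$ are ternary. By induction $R_dv_d=\binom G0-\sum_{e>d}R_eu_e$. In particular $v_0$ is integral, and so $u_0=v_0$. The first step extends the support to the left by less than $2^h$. The remaining steps together extend it to the right by less than $2^h$.
\end{proof}

\subsection{From bits to tracks}\label{sec:tracks}

We first simulate ternary symbols by bits, which we write as $\pm1$. For $x=-1,0,1$ let $(x',x'')$ be $(-1,-1)$, $(1,-1)$, $(1,1)$ respectively. Encode a stream symbol $x$ as $x'x''x'x''$ and a pattern symbol $f$ as $f'f'f''f''$. The two codes have inner product $4fx$, so they differ in $2-2fx$ positions.

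Suppose that a ternary pattern of length $n/4$ has at most $\lfloor k/2\rfloor$ non-zero symbols. Encode $\lfloor k/2\rfloor$ of its symbols, including all the non-zero ones, and replace each of the others by four wildcards. This defines $F$. There are no wildcards when $k=n/2$. After each complete stream symbol the distance is $2\lfloor k/2\rfloor-2y$, where $y$ is the ternary inner product. \emph{The correct output is therefore $1$ exactly when $y\geq0$.} The $n$ fixed bits at the start of our stream encode zeros.

Next we interleave $r$ \emph{tracks}. Track $i\in[r]$ has a ternary input $U_i$ and a ternary pattern $P_i$. In \emph{step} $\tau$ the symbols $U_0[\tau],\dots,U_{r-1}[\tau]$ arrive. We put $P_i[j]$ at distance $rj+r-1-i$ from the right-hand end of the ternary pattern, and zeros elsewhere. At the end of step $\tau$ we then have $y=\sum_i\sum_{j\geq0}P_i[j]\,U_i[\tau-j]$.

Finally we give time four coordinates: \emph{column} $c$, \emph{lane} $p$, \emph{slot} $s$ and \emph{block} $b$. Their variables are $z_1,z_2,z_3,z_4$. Let
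\[
 h=\lceil23\lg\lg n\rceil,\qquad\Delta=4^B,\qquad\Pi=2^h\Delta .
\]
We only use monomials whose exponents $(c,p,s)$ lie in the following boxes, and whose block exponent is non-negative:
\[
 \text{inputs: }[C]\times(-2\Pi,2\Pi)\times(-B,B),\qquad
 \text{patterns: }(-C,C)\times[\Pi]\times[B].
\]
The input coefficient at $(c,p,s,b)$ arrives in step
\[
 \tau(c,p,s,b)=c+3C(p+2\Pi)+15C\Pi(s+B)+45C\Pi B\,b .
\]
The pattern coefficient at $(c,p,s,b)$ is placed at the positive lag $C+c+3Cp+15C\Pi s+45C\Pi B\,b$.

A monomial in a product of a pattern and an input has $c+C\in[3C]$, $p+2\Pi\in[5\Pi]$ and $s+B\in[3B]$. These numbers are therefore mixed-radix digits, and there are no carries. It follows that the coefficient of $\sum_iP_iU_i$ at $(c,p,s,b)$ is the value of $y$ at the end of step $\tau(c,p,s,b)+C$. This step belongs to block $b$, and a block has $45C\Pi B$ steps.

Each block has one test for each $(s,p)\in[B]\times[\Pi]$. The test owns the arrivals that end the steps $\tau(c,p,s,b)+C$ for $c\in[C]$.

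\subsection{The array $F$ and the stream}

One track carries the data. In every block its input is independent and uniform in $\{-1,1\}$ at the positions $(c,p,s)\in[C]\times[\Pi]\times[B]$ with $c$ even. It is zero elsewhere. Its pattern is
\[
 \sum_{i\in[K]}\sum_{d\in[B]}z_4^{(d+2)\beta^i}D_d,
 \qquad\text{where}\qquad D_d=R_d^{11}(z_2)+z_1R_d^{21}(z_2).
\]
The powers of $z_4$ are distinct, so this pattern is ternary. It has at most $K2^{B+1}$ non-zero coefficients.

The other tracks steer $y$ at the tested arrivals. To state what they can do we need a norm. Let $q=3\lceil\lg n\rceil$. For a random real vector $v$ define
\[
 \sn v=\sup_{\|x\|_2\leq1}\big(\E|\langle x,v\rangle|^q\big)^{1/q}.
\]
Complex vectors are treated as real vectors of twice the dimension. We use four standard properties.
\begin{itemize}
\item The norm satisfies the triangle inequality.
\item A fixed linear map increases it by a factor of at most its operator norm.
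\item It is at most $\sqrt q$ if the coordinates are independent, have mean zero and lie in $[-1,1]$. This follows from the Khintchine and Jensen inequalities.
\item By Markov's inequality, a given coordinate exceeds $2\sn v$ in absolute value with probability at most $2^{-q}\leq n^{-3}$.
\end{itemize}

\begin{lem}[Steering]\label{lem:steer}
There are $O((\lg\lg n)^2)$ ternary patterns $P_i(z_1,z_2,z_3)$ with the following property. Fix a column $c_{s,p}\in[C]$ for each $(s,p)\in[B]\times[\Pi]$. Let $v_0,\dots,v_{B-1}$ be random vectors in $\Z^\Pi$ with $\sn{v_s}\leq2^{B-1}\lg^7n$. Then with probability at least $1-1/n$ there exist ternary inputs $U_i(z_1,z_2,z_3)$ such that, for all $s$ and $p$, the coefficient of $\sum_iP_iU_i$ at $(c_{s,p},p,s)$ is $v_s[p]$.
\end{lem}

We prove this in Section~\ref{sec:steer}. Its patterns complete the definition of $F$, and $r=O((\lg\lg n)^2)$. They do not involve $z_4$, so steering inputs affect only their own block.

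For a test with challenge $(c,j,\eta)$, the \emph{target} is $2\eta+1$ minus the contribution of the data track to $y$ at the tested arrival. In each block we use the lexicographically first steering inputs that produce all the targets of the block at its tested arrivals. If there are none, we use zeros.

It remains to check the sizes. A block has $180rC\Pi B\leq4^B\lg^{O(1)}n\leq n^{1/4}$ arrivals. The ternary pattern spans at most $\beta^K\leq\sqrt n$ blocks, so it fits in length $n/4$. It has at most $4^B\lg^{O(1)}n\leq k^{1/10}\lg^{O(1)}n$ non-zero symbols. This is at most $\lfloor k/2\rfloor$ because $\lg k\geq(\lg\lg n)^2$. Let $N$ be the largest multiple of $\beta^K$ such that $N$ blocks take at most $n$ arrivals. They then take at least $n/2$ arrivals, and so $J\geq n/(360rC)$.

\subsection{Proving the entropy lower bound}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
(a) Condition on the columns chosen by the challenges of a block. The values $2\eta+1$ are independent and symmetric, with absolute value below $2^B$. The data contributions are the image of independent random signs under a linear map of norm at most $K2^{B+1}$. The targets in each slot therefore have norm at most $\sqrt q\,(2^B+K2^{B+1})\leq2^{B-1}\lg^7n$. By Lemma~\ref{lem:steer}, with probability at least $1-1/n$ we have $y=2\eta+1$ at every tested arrival of the block. In that case $y\geq0$ exactly when $\eta\geq0$.

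(b) Fix a pair $(\ell,t)$ and a block $b$ of its second interval. The terms of the data pattern with $\beta^i<\ell$ have lag less than $\ell$ blocks, so they read only blocks after $t-\ell$. Those with $\beta^i>\ell$ have lag at least $2\beta\ell$, so they read only blocks before $t-(B+1)\ell$. Neither kind reads $X$. The terms with $\beta^i=\ell$ read the blocks $b-(d+2)\ell$. As $b$ and $d$ vary, these run through the blocks of $X$ once each.

Replace the symbols $-1$ and $1$ of $X$ by the bits $0$ and $1$. Let $a_u[c]$ be the contribution that these bits would make to the $c$th arrival owned by test $u$. The true contribution of the data track is $2a_u[c]$ plus a number determined by $u$, $c$ and $Z$. Also $|a_u[c]|\leq\sum_{d\in[B]}2^d<2^B$.

Fix a block of the second interval, a slot and an even column $c$. As the lane varies, the entries of $a$ in columns $c$ and $c+1$ are the two components of $\sum_dR_d\binom{x_d}0$. Here $x_d$ holds the bits in that slot and column of the block read by $D_d$. By Lemma~\ref{lem:RS}(b), these entries determine at least $\Pi/2$ bits of each of the $B$ sequences $x_d$. In total $a$ determines at least $\ell\cdot B\cdot(C/2)\cdot B\cdot(\Pi/2)$ independent bits of $X$. As $m=\ell B\Pi$, this number is $mCB/4$.

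(c) The target of test $u$ is $1-2(a_u[c_u]-\eta_u)$ minus a number determined by $u$, $c_u$ and $Z$. So $(V,Z)$ determines the tested arrivals and their targets, and hence the steering inputs. The data of the second interval is part of $Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
Take the pattern of Theorem~\ref{thm:main} for the length $n'=4\lfloor k/2\rfloor$. Extend it on the left to length $n$ with a suffix of the repeated stream code of zero. Begin the stream with $n$ bits of that code, and follow them with the blocks. At the end of every step the extension matches the stream exactly, so the distance is $2\lfloor k/2\rfloor-2y$ as before. Our lower bound counts only the probes made during the blocks, which take at most $n'$ arrivals. It makes no assumption about the memory when the blocks begin. So it applies with $n'$ in place of $n$, and some arrival costs at least the average.
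\end{proof}

\section{Steering the convolution}\label{sec:steer}

We first show that ternary tracks can simulate a track whose input consists of random integers of polylogarithmic size.

\begin{lem}\label{lem:integer}
Let $P(z_1,z_2,z_3)$ be a ternary pattern with lane exponents in $[\Delta]$. There are $2(h+1)$ ternary patterns $P_i$ with the following property. Let $G$ be a random integer polynomial with exponents in $[C]\times(-\Delta,\Pi)\times(-B,B)$. Suppose that its coefficients in each slot form a vector with $\sn\cdot\leq\lg^{11}n$. Then with probability at least $1-n^{-2}$ there are ternary inputs $U_i$ with $\sum_iP_iU_i=PG$.
\end{lem}
\begin{proof}
The patterns are $P\cdot R_d^{1j}(z_2^\Delta)$ for $0\leq d\leq h$ and $j\in\{1,2\}$. They are ternary with lane exponents in $[\Pi]$, because the lane exponents of $P$ lie in $[\Delta]$.

The operator $R_h(z_2^\Delta)^{-1}$ acts within each slot and has norm $2^{-h/2}$. Each slot of $R_h(z_2^\Delta)^{-1}\binom G0$ therefore has $\sn\cdot\leq2^{-h/2}\lg^{11}n\leq1/2$. Fewer than $n$ of its coefficients can be non-zero. So with probability at least $1-n^{-2}$ they all lie in $[-1,1]$.

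In that case apply Lemma~\ref{lem:RS}(c) in the variable $z_2^\Delta$, separately for each column, slot and residue of the lane modulo $\Delta$. The first components give $G=\sum_{d,j}R_d^{1j}(z_2^\Delta)\,u_d^j$. The $u_d^j$ are ternary with lanes in $(-2\Pi,2\Pi)$. Multiplying by $P$ completes the proof.
\end{proof}

To prove Lemma~\ref{lem:steer} we approach each target in $B$ stages, halving the remaining error at every stage. Stage $d$ for output slot $o$ is performed by the input in slot $o-d$. Each input slot thus performs up to $B$ stages, for different output slots. We keep these stages apart by giving each its own frequency across the columns.

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
\emph{The patterns.} For $d\in[B]$ let $L_d$ be the first row of $R_{2d}(z_2)$. It maps pairs of sequences to sequences. By Lemma~\ref{lem:RS}(a), $L_dL_d^*=4^dI$ and $\|L_d\|=2^d$.

Let $\omega=e^{2\pi i/C}$ and $f_d=(\omega^{dc})_{c\in[C]}$. Since $B\leq C$, the vectors $f_d$ are orthogonal, and each has length $\sqrt C$. For $|j|<C$, let $\phi_d[j]$ be a Gaussian integer nearest to $C^2\omega^{dj}$. Convolution with $\phi_d$, from the columns $[C]$ to the columns $[C]$, is given by the matrix
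\[
 \Phi_d=(\phi_d[c-c'])_{c,c'\in[C]}=C^2f_df_d^*+E_d,
 \qquad\|E_d\|\leq C,\qquad\|\Phi_d\|\leq2C^3 .
\]

For the moment, let the input $G_s$ in slot $s\in(-B,B)$ have a pair of Gaussian integers at each column and lane. Let the output in slot $o\in[B]$ be
\begin{equation}\label{eq:out}
 \Re\sum_{d\in[B]}(\Phi_d\otimes L_d)\,G_{o-d}.
\end{equation}
Let $\pi_o$ restrict an array to the positions $(c_{o,p},p)$ with $p\in[\Pi]$. For $-1\leq d<B$ define the residual
\[
 e_{o,d}=v_o-\Re\,\pi_o\sum_{d<d'<B}(\Phi_{d'}\otimes L_{d'})\,G_{o-d'} ,
\]
extended by zeros outside the lanes $[\Pi]$. It depends only on $v_o$ and on the inputs in slots before $o-d$.

\emph{The inputs.} We choose the $G_s$ in increasing order of $s$. Let $\Theta_{o,d}$ multiply lane $p\in[\Pi]$ by $\omega^{-dc_{o,p}}$, and put
\[
 \widetilde G_s=\sum_{d\in[B]:\ s+d\in[B]}\frac1{C^3\,4^d}\;
 f_d\otimes\big(L_d^*\,\Theta_{s+d,d}\,e_{s+d,d}\big).
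\]
Obtain $G_s=\widetilde G_s+\zeta_s$ by rounding each real coordinate up or down to an integer, independently and without bias. Then $\sn{\zeta_s}\leq\sqrt q$, and $G_s$ is supported on the lanes $(-\Delta,\Pi)$.

Let $o=s+d\in[B]$. By orthogonality of the $f_d$,
\[
 (C^2f_df_d^*\otimes L_d)\,\widetilde G_s=f_d\otimes(\Theta_{o,d}\,e_{o,d}).
\]
The restriction of the right side by $\pi_o$ is exactly $e_{o,d}$. Hence
\begin{equation}\label{eq:rec}
 e_{o,d-1}=-\Re\,\pi_o\big[(E_d\otimes L_d)\,\widetilde G_s+(\Phi_d\otimes L_d)\,\zeta_s\big].
\end{equation}

\emph{The residuals shrink.} Put $\Lambda=\lg^7n$. We claim that $\sn{e_{o,d}}\leq2^d\Lambda$ for all $o$ and $d$. For $d=B-1$ this is the hypothesis on $v_o$. We proceed by induction on the slot. Suppose that the claim holds for the residuals used in $\widetilde G_s$. Then
\[
 \sn{\widetilde G_s}\leq\sum_{d\in[B]}\frac{\sqrt C\cdot2^d\cdot2^d\Lambda}{C^3\,4^d}\leq\frac\Lambda{C^{3/2}} .
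\]
So~\eqref{eq:rec} gives
\[
 \sn{e_{o,d-1}}\leq2^d\Big(\frac\Lambda{\sqrt C}+2C^3\sqrt q\Big)\leq2^{d-1}\Lambda ,
\]
since $16\leq C\leq\lg^2n$ and $8\sqrt q\leq\lg n$. Every residual used in $\widetilde G_{s+1}$ is either one of these or one of the $v_o$, which proves the claim.

In particular $\sn{G_s}\leq\Lambda$. The final residual $e_{o,-1}$ is an integer vector with $\sn{e_{o,-1}}\leq\Lambda$. We add one more track. It has pattern $1$, and its input holds $e_{o,-1}[p]$ at $(c_{o,p},p,o)$. The total output at these positions is now exactly $v_o[p]$.

\emph{Making everything ternary.} The expression~\eqref{eq:out} is a sum of four real convolutions. For $j\in\{1,2\}$ they apply
\[
 \sum_dz_3^d\,(\Re\phi_d)(z_1)\,L_d^j(z_2)\ \text{ to }\Re G^j,
 \qquad
 -\sum_dz_3^d\,(\Im\phi_d)(z_1)\,L_d^j(z_2)\ \text{ to }\Im G^j,
\]
where the superscript $j$ selects a member of a pair. The coefficients of these patterns are integers of absolute value at most $C^2$, and their lane exponents lie in $[\Delta]$. By binary expansion, write each pattern as $\sum_e2^eP^{(e)}$ with $P^{(e)}$ ternary and $2^e\leq C^2$. Move the factor $2^e$ to the input.

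Together with the extra track, this gives $O(\lg\lg n)$ tracks with ternary patterns and integer inputs. Each slot of each input has $\sn\cdot\leq C^2\Lambda\leq\lg^{11}n$. Apply Lemma~\ref{lem:integer} to each of these tracks. We obtain $O((\lg\lg n)^2)$ ternary patterns, which depend on neither the columns $c_{s,p}$ nor the targets. The total failure probability is at most $1/n$.
\end{proof}

\section{The hard distribution for almost all decisions}

We now prove the lower bound of Theorem~\ref{thm:generic}. Put $\theta=10\lceil\lg n\rceil$. For $4\theta\leq x\leq n-4\theta$, the \emph{word} of $x$ is the sequence of $2\theta$ bits that records, for $-\theta\leq\eta<\theta$, whether $x-4\eta\in\cD$.

Let $\cD$ be uniformly random and let $x\neq x'$. The pairs $\{x-4\eta,\,x'-4\eta\}$ are the edges of a forest, so the exclusive-or of the two words is uniformly distributed. By Hoeffding's inequality, the words differ in less than a quarter of their positions with probability at most $e^{-\theta/4}$. A union bound shows that, for all but a $1/n$ fraction of the sets $\cD$, no two words are this close. Fix such a set.

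We use the construction of Section~\ref{sec:hard} without wildcards, so the distance is $n/2-2y$. We take $B=\lfloor(\lg n)/20\rfloor$ and $C=2$, and define $\beta$ and $K$ from $B$ as before. The data track is unchanged, and the size bounds still hold. A challenge is now a uniform pair $(c,\eta)$ with $c\in[2]$ and $-\theta\leq\eta<\theta$.

The other tracks simply add $2\eta+1$ to $y$ at the tested arrival. Given the columns, the values $2\eta+1$ in a slot have norm at most $2\theta\sqrt q$. So Lemma~\ref{lem:integer} with $P=1$ provides these tracks, and its inputs exist with probability at least $1-n^{-2}$ in each block. As before we use the first such inputs, or zeros if there are none. Now $r=O(\lg\lg n)$, and so $J=\Omega(n/\lg\lg n)$.

The intended answer of a test is the correct output when the addition succeeds. Parts (a) and (b) of Lemma~\ref{lem:hard} still hold, and part (c) holds with $V_u=Q_u$. The intended answer of test $u$ is the bit at position $\eta_u$ in the word of $\kappa-4a_u[c_u]$, where $\kappa$ is determined by $u$, $c_u$ and $Z$. For all possible values of $a_u[c_u]$ this number is $n/2+o(n)$, so its word is defined. Lemmas~\ref{lem:count}, \ref{lem:message} and~\ref{lem:sum} apply unchanged.

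We claim that~\eqref{eq:key} holds as well. Suppose not. Since $H(V)=O(m\lg\lg n)=o(mB)$, Lemma~\ref{lem:sum} again gives~\eqref{eq:left}. That is, the average of $H(a_u\mid Y_u)$ is at least $(\frac12-2\epsilon-o(1))B$.

On the other hand, given $Y_u$ we can evaluate an optimal deterministic guesser on every possible challenge. By Markov's inequality, with probability at least $1-16p_u$ it is wrong on less than a $1/16$ fraction of them. For each of the two columns it is then wrong in less than an eighth of the positions of the word. So choosing the nearest word recovers $a_u$. Fano's inequality gives $H(a_u\mid Y_u)\leq1+32p_u(B+1)$. The average of this bound is at most $1+0.21(B+1)$, a contradiction.

Inequality~\eqref{eq:total} now follows as before. Since $w\geq\lg n$, it gives
\[
 \E T=\Omega\left(\frac{KJ}{\lg\lg n+w/\lg n}\right)
     =\Omega\left(n\cdot\frac{\lg^2n}{w\,(\lg\lg n)^3}\right).
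\]

\section{Upper bounds}\label{sec:upper}

\subsection{Counting mismatches}

The upper bounds in Theorems~\ref{thm:wild} and~\ref{thm:generic} come from the standard doubling method~\cite{FiS,CEPP}. We include the details for completeness.

Store the recent stream bits packed into cells, and keep tables numbered $0,\dots,\lceil\lg n\rceil$. Table $i$ is rebuilt whenever the number of arrivals is a multiple of $2^i$. For each of the next $2^i$ outputs, it records the number of mismatches caused by the bits that have already arrived, capped at $k+1$.

The largest table is computed from the latest $n$ bits. Any other table $i$ is computed from half of table $i+1$ and at most the latest $2^i$ bits. This takes $O(1+2^i\lg k/w)$ probes. Each output is determined by table $0$ and the new bit. Summing over the tables gives $O(1+\lg k\lg n/w)$ amortised time. Taking $k=n$ gives the exact distance in $O(1+\lg^2n/w)$ time.

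To test whether the distance equals $k$, keep the counts modulo a random one of the first $3\lceil\lg n\rceil$ primes. A non-zero difference has at most $\lg n$ prime factors, so the error probability is at most $1/3$. The amortised time is $O(1+\lg n\lg\lg n/w)$.

\subsection{The limit of information transfer}

Our last lemma accounts for the square root in Theorem~\ref{thm:main}. There are $O(\lg n)$ scales of interval length. At each scale, $O(1/\sqrt w)$ cells per arrival are enough to pass on the past, provided that preparing them is free.

\begin{lem}
Fix $F$, $k$ and $\ell\leq n$. From the latest $n$ bits one can prepare a random table with the following property. For every continuation of $\ell$ bits, a processor with unlimited local memory can give all $\ell$ outputs correctly and online, reading $O(1+\ell/\sqrt w)$ cells of the table in expectation.
\end{lem}
\begin{proof}
For a continuation $x$, write the distance at the $\tau$th new arrival as $\alpha_\tau+\gamma_\tau(x)$. These terms count the mismatches caused by the old and the new bits respectively. Let $g=\lceil\sqrt w\rceil$. The table holds all the $\alpha_\tau$. It also holds $g$ sample continuations together with their correct outputs, which take $2g\ell$ bits.

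The processor first reads the samples and their outputs. Arrival $\tau$ is \emph{settled} if some sample $x'$ has output $1$ there and $\gamma_\tau(x')\geq\gamma_\tau(x)$, or has output $0$ there and $\gamma_\tau(x')\leq\gamma_\tau(x)$. In that case the processor copies the output of $x'$. Otherwise it reads $\alpha_\tau$.

Among any $g+1$ continuations, at most two are not settled at $\tau$ by the other $g$. These are a strict maximiser of $\gamma_\tau$ among those with output $1$, and a strict minimiser among those with output $0$. Suppose that $x$ and the samples are drawn independently from a common distribution. By symmetry, the expected number of unsettled arrivals is at most $2\ell/(g+1)$.

By the minimax theorem, there is a distribution on $g$-tuples of samples for which this bound holds for every $x$. With that distribution the expected number of reads is $O(1+g\ell/w+\ell/g)$.
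\end{proof}

\begin{thebibliography}{99}
\bibitem{CEPP} R.~Clifford, K.~Efremenko, B.~Porat and E.~Porat. A black box for online approximate pattern matching. \emph{Information and Computation} 209(4), 2011.
\bibitem{CEPR} R.~Clifford, K.~Efremenko, E.~Porat and A.~Rothschild. Pattern matching with don't cares and few errors. \emph{JCSS} 76(2), 2010.
\bibitem{CJSedit} R.~Clifford, M.~Jalsenius and B.~Sach. Cell-probe bounds for online edit distance and other pattern matching problems. \emph{SODA}, 2015.
\bibitem{CJS15} R.~Clifford, M.~Jalsenius and B.~Sach. The complexity of computation in bit streams. arXiv:1504.00834, 2015. Conference version: Cell-probe lower bounds for bit stream computation, \emph{ESA}, 2016.
\bibitem{CJS19} R.~Clifford, M.~Jalsenius and B.~Sach. Time bounds for streaming problems. \emph{Theory of Computing} 15(2), 2019.
\bibitem{CKP} R.~Clifford, T.~Kociumaka and E.~Porat. The streaming $k$-mismatch problem. \emph{SODA}, 2019.
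\bibitem{FiS} M.~Fischer and L.~Stockmeyer. Fast on-line integer multiplication. \emph{JCSS} 9(3), 1974.
\bibitem{FS} M.~Fredman and M.~Saks. The cell probe complexity of dynamic data structures. \emph{STOC}, 1989.
\bibitem{Galil} Z.~Galil. String matching in real time. \emph{JACM} 28(1), 1981.
\bibitem{Golay} M.~Golay. Complementary series. \emph{IRE Transactions on Information Theory} 7(2), 1961.
\bibitem{Jain} R.~Jain. Strong direct product conjecture holds for all relations in public coin randomized one-way communication complexity. arXiv:1010.0522, 2010.
\bibitem{Ko1} Y.~K.~Ko. An $\Omega((\log n/\log\log n)^2)$ cell-probe lower bound for dynamic Boolean data structures. arXiv:2603.25914, 2026.
\bibitem{Ko2} Y.~K.~Ko. Unconditional Boolean dynamic lower bounds from disjointness. arXiv:2610.10904, 2026.
\bibitem{Ko3} Y.~K.~Ko. Amortized cell-probe lower bounds for dynamic Boolean problems. arXiv:2611.11508, 2026.
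\bibitem{Larsen} K.~G.~Larsen. The cell probe complexity of dynamic range counting. \emph{STOC}, 2012.
\bibitem{LWY} K.~G.~Larsen, O.~Weinstein and H.~Yu. Crossing the logarithmic barrier for dynamic Boolean data structure lower bounds. \emph{STOC}, 2018.
\bibitem{Lind} B.~Lindstr\"om. On a combinatorial problem in number theory. \emph{Canadian Mathematical Bulletin} 8, 1965.
\bibitem{MNSW} P.~B.~Miltersen, N.~Nisan, S.~Safra and A.~Wigderson. On data structures and asymmetric communication complexity. \emph{JCSS} 57(1), 1998.
\bibitem{PTW} R.~Panigrahy, K.~Talwar and U.~Wieder. Lower bounds on near neighbor search via metric expansion. \emph{FOCS}, 2010.
\bibitem{PD} M.~P\u{a}tra\c{s}cu and E.~Demaine. Logarithmic lower bounds in the cell-probe model. \emph{SIAM Journal on Computing} 35(4), 2006.
\bibitem{PP} B.~Porat and E.~Porat. Exact and approximate pattern matching in the streaming model. \emph{FOCS}, 2009.
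\bibitem{Rudin} W.~Rudin. Some theorems on Fourier coefficients. \emph{Proceedings of the AMS} 10, 1959.
\bibitem{WY} O.~Weinstein and H.~Yu. Amortized dynamic cell-probe lower bounds from four-party communication. \emph{FOCS}, 2016.
\bibitem{Yao} A.~C.~Yao. Should tables be sorted? \emph{JACM} 28(3), 1981.
\end{thebibliography}
\end{document}
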